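\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{result}{Result}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{example}{Example}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\Q}{{\mathcal Q}}

\begin{document}

\title{Classifying Quadratic Pseudo-Planar Functions over $\gf_{2^n}$ by a Determinant Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quadratic pseudo-planar functions correspond to commutative semifields of even order.
In 2016, Qu introduced a general family of quadratic functions over $\gf_{q^t}$, $q=2^m$,
and proved that a member is pseudo-planar exactly when a certain determinant has no nonzero root.
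In this paper, that test is replaced by a polynomial identity in the coefficients of the function.
The identity is then solved completely for $t=3$ and $t=2$, for every $m$.
It is also solved for every $t$ when all exponents have the form $q^i+q^j$ and $m\ge 2t-1$.
Two classifications follow. A commutative semifield of even order which has dimension three over
its middle nucleus is isotopic to a binary semifield of Knuth. A commutative semifield of dimension $t$
over a central subfield $\gf_q$, with $q\ge 2^{2t-1}$ even, is a field.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} function $F$ on a finite field of odd order is \emph{planar} when all the maps
$x\mapsto F(x+a)-F(x)$ with $a\ne0$ are bijective. No function has this property in characteristic two,
and Zhou \cite{Zhou} found the appropriate substitute.

\begin{Def}
A function $F$ on $\gf_{2^n}$ is \emph{pseudo-planar} if $x\mapsto F(x+a)+F(x)+ax$ is bijective for every $a\in\gf_{2^n}^\ast$.
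\end{Def}

Such functions yield projective planes, relative difference sets, optimal codebooks and complete sets of
mutually unbiased bases \cite{Abdukhalikov,Qu,SchmidtZhou}. Affine terms play no role, so by a
\emph{quadratic} function we mean
\begin{equation}\label{eq_F}
F(x)=\sum_{0\le i<j<n}c_{ij}x^{2^i+2^j},\qquad c_{ij}\in\gf_{2^n}.
\end{equation}
The quadratic pseudo-planar functions describe the commutative semifields of even order. As far as we know, the only
examples found so far are the fields, the binary semifields of Knuth \cite{Knuth}, and their generalization by Kantor \cite{Kantor}.

Throughout, $n=tm$ and $q=2^m$. We call $F$ \emph{$q$-quadratic} if all its exponents have the form $q^i+q^j$.
Qu \cite{Qu} unified the monomials and binomials of \cite{HuLiZhang,ScherrZieve,SchmidtZhou} in one general family,
which we denote by $\Q(t,m)$. It consists of the functions \eqref{eq_F} with $c_{ij}=0$ unless $i\equiv j\pmod m$.
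Each member can be written uniquely as
\begin{equation}\label{eq_family}
F=F_0+F_1^2+F_2^4+\cdots+F_{m-1}^{2^{m-1}},\qquad\text{all $F_j$ being $q$-quadratic.}
\end{equation}
Qu's main theorem \cite[Theorem 14]{Qu} says that $F$ is pseudo-planar if and only if a $t\times t$ determinant $\det M_b$
is nonzero for all $b\in\gf_{2^n}^\ast$. It leaves open which coefficients pass this test, and even for $t=2$ the answer was only
conjectured \cite[Problem 27]{Qu}. The strongest classification results that we know of are the following.

\begin{result}\label{res_Li}
Extending work of Bartoli and Timpanella \cite{BartoliTimpanella}, Li, Li, Qu and Li \cite[Theorem 1.1]{LiLiQuLi}
determined, for sufficiently large $m$, the pseudo-planar functions in four subfamilies:
$ax^{q+1}+bx^{2(q+1)}$ for $t=2$; the functions $F_0$ and the functions $F_1^2$ for $t=3$;
and $ax^{q+1}+bx^{q^2+1}+cx^{q^3+1}$ for $t=4$.
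\end{result}

\begin{result}\label{res_semi}
A commutative semifield of even order $q^t$ is a field in each of the following cases.

1) $t=2$ and the middle nucleus contains $\gf_q$ (Cohen and Ganley \cite{CohenGanley}).

2) $t=3$ and the center contains $\gf_q$ (a consequence of Menichetti's theorem \cite{Menichetti77}).

3) $t=3$, the middle nucleus contains $\gf_q$, and the center contains $\gf_{q_0}$, where $q=q_0^h$ and $q_0>2\cdot3^{4h}$
(Pepe \cite{Pepe}; for $h=2$, Capparelli and Pepe \cite{CapparelliPepe}).

4) $t=4$, the center contains $\gf_q$, and $q\le8$ (Lavrauw and Sheekey \cite{LavrauwSheekey}, by computer).
\end{result}

Menichetti \cite{Menichetti96} also asserted that a semifield of prime dimension over a sufficiently large center is a field or a
generalized twisted field. Nagy and Zhou \cite{NagyZhou} have recently disproved this for every prime $t\ge5$, by noncommutative examples.

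In this paper we prove that a quadratic function is pseudo-planar if and only if one explicit determinant satisfies a congruence
modulo the squares of its variables (Theorem \ref{th_main}). This is a system of polynomial equations in the $c_{ij}$, and no
point counting is needed to use it. We obtain the following classifications, where $F_A$ and $G_\zeta$ are the explicit functions
\eqref{eq_FA} and \eqref{eq_G}.
\begin{enumerate}
\item For every $m$, the pseudo-planar functions in $\Q(3,m)$ are exactly the functions $F_A+G_\zeta$ (Theorem \ref{th_3}).
All $3m$ coefficients are allowed, against three in Result \ref{res_Li}. This classifies the commutative semifields of even order
and dimension three over the middle nucleus, with no assumption on the center (Corollary \ref{cor_semi}).
\item For every $t$ and all $m\ge2t-1$, the $q$-quadratic pseudo-planar functions are exactly the functions $F_A$ (Theorem \ref{th_t}).
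\item Qu's conjecture on $\Q(2,m)$ is true (Theorem \ref{th_2}). We give a short direct proof, but this statement can also be deduced from \cite{CohenGanley}.
\end{enumerate}

Section II collects the preliminaries, and Section III establishes the criterion. The three classifications occupy Section IV.
Section V deals with equivalence and with semifields, Section VI gives two applications, and Section VII lists what remains open.

\section{Preliminaries}

We write $K=\gf_{2^n}$, $\Omega$ for its algebraic closure, $\Tr_{n/m}$ for the trace from $K$ to $\gf_q$, and $\tr$ for the trace of a linear map.

\subsection{Presemifields and Idempotent Products}

A \emph{presemifield} is a finite abelian group with a biadditive product that has no zero divisors. It is a \emph{semifield} if it has an identity.
Two products $\ast$ and $\circ$ are \emph{isotopic} if $C(x\ast y)=M(x)\circ N(y)$ for some additive bijections $C,M,N$.
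A semifield isotopic to a field is a field. The \emph{middle nucleus} of a semifield is the field of all $\lambda$ with
$(x\circ\lambda)\circ y=x\circ(\lambda\circ y)$ for all $x,y$. The \emph{center} is the field of elements that commute and associate with all elements.

To a quadratic function $F$ we attach
$$B_F(x,y)=F(x+y)+F(x)+F(y),\qquad x\ast y=\sqrt{xy+B_F(x,y)}.$$
Thus $\ast$ is the square root of the usual presemifield product \cite{Abdukhalikov,Zhou}.
Two quadratic pseudo-planar functions are \emph{equivalent} if their products are isotopic.

\begin{Lemma}\label{le_dict}
The map $F\mapsto\ast$ is a bijection from the quadratic functions onto the commutative biadditive products on $K$ with $x\ast x=x$. Moreover,

1) $F$ is pseudo-planar if and only if $\ast$ has no zero divisors;

2) $F\in\Q(t,m)$ if and only if $(\lambda x)\ast y=x\ast(\lambda y)$ for all $\lambda\in\gf_q$ and $x,y\in K$;

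3) $F$ is $q$-quadratic if and only if $(\lambda x)\ast y=\sqrt\lambda\,(x\ast y)$ for all $\lambda\in\gf_q$ and $x,y\in K$.
\end{Lemma}
\begin{IEEEproof}
A biadditive map has a unique expression $\sum_{i,j}c_{ij}x^{2^i}y^{2^j}$. It is symmetric and zero for $x=y$ exactly when
$c_{ij}=c_{ji}$ and $c_{ii}=0$. Apply this to $(x\ast y)^2+xy$. Part 1) is the definition. The identities in 2) and 3) say that
$\lambda^{2^i}=\lambda^{2^j}$, respectively $\lambda^{2^i}=\lambda$, whenever $c_{ij}\ne0$.
\end{IEEEproof}

Let $A(x)=\sum_{i<t}a_ix^{q^i}$ permute $K$, and put $A^{(2)}(x)=\sum_{i<t}a_i^2x^{q^i}$, so that $A^{(2)}(x^2)=A(x)^2$.
For such $A$ and for $\zeta\in K$, define
\begin{align}
F_A(x)&=(A^{(2)})^{-1}\Big(\sum_{i<j}a_ia_jx^{q^i+q^j}\Big),\label{eq_FA}\\
G_\zeta(x)&=\sum_{i=1}^{t-1}\zeta^{2q^i}x^{2(q^i+1)}=\big(x\Tr_{n/m}(\zeta x)\big)^2+\zeta^2x^4.\label{eq_G}
\end{align}
For odd $t$, the function $G_1$ defines Knuth's binary semifield.

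\begin{Lemma}\label{le_FA}
The product of $F_A$ is $A^{-1}\big(\sqrt{A(x)A(y)}\big)$. Hence the $F_A$ are $q$-quadratic and pseudo-planar, and they are precisely the functions
whose product is $\gf_q$-linearly isomorphic to $\sqrt{xy}$. Their number is
$$N_t(q)=\frac{|{\rm GL}_t(q)|}{t(q^t-1)}.$$
\end{Lemma}
\begin{IEEEproof}
Expanding $A(x)A(y)$ gives $A^{(2)}(xy+B_{F_A}(x,y))$, which proves the formula for the product.
For the count, let $A$ be an $\gf_q$-linear automorphism of $\sqrt{xy}$. The maps $x\mapsto cx$, $c\ne0$, are automorphisms, so assume $A(1)=1$.
Putting $y=1$ in $A(\sqrt{xy})^2=A(x)A(y)$ gives $A(\sqrt x)^2=A(x)$, and then $A(xy)=A(x)A(y)$. So there are $t(q^t-1)$ automorphisms.
\end{IEEEproof}

\subsection{Other Results}

We need two classical facts about cubic forms $P(x,y,z)$. In characteristic two, a linear substitution multiplies the coefficient of $xyz$ by its determinant.

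\begin{Lemma}\label{le_cubic}
1) A cubic form over $\Omega$ with nonzero coefficient of $xyz$ is, in suitable coordinates, a multiple of $xyz+ax^3+by^3+cz^3$ with $abc\ne1$.

2) Any two ternary cubic forms over $\gf_q$ without nontrivial zeros are proportional after an invertible $\gf_q$-linear substitution.
\end{Lemma}
\begin{IEEEproof}
1) If the curve is singular, write $P=xQ(y,z)+C(y,z)$. The coefficient of $yz$ in $Q$ is nonzero, so we may take $Q=yz$.
Absorbing the terms $y^2z$ and $yz^2$ into $x$ gives the required form with $a=0$.

For a nonsingular curve this is the Hesse form. Indeed, there are three collinear flexes, so $P=\kappa uvw+l^3$ with $\kappa\ne0$, where $u,v,w$ are the tangents.
These are independent by the hypothesis, and by nonsingularity we can scale them so that $l=u+v+w$.
Substitute $x+\eta y+\eta^2z$ for $u,v,w$, with $\eta$ running over the cube roots of unity. The result is $\kappa(xyz+x^3+y^3+z^3)+x^3$.

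2) A nonsingular cubic has a rational point by the Hasse bound. An absolutely irreducible singular cubic has a unique, hence rational, singular point.
A rational line has rational points. So a cubic without rational points consists of three conjugate lines, and they are not concurrent.
Thus $P$ is a multiple of the norm form of $\gf_{q^3}/\gf_q$ in some basis.
\end{IEEEproof}

\section{A Coefficient Criterion for Quadratic Pseudo-Planar Functions}

\subsection{The Determinant Identity}

Given $F$ as in \eqref{eq_F}, define a commutative product on $V=\Omega^n$, with indices modulo $n$, by
\begin{equation}\label{eq_prod}
(v\ast w)_{k+1}=v_kw_k+\sum_{i<j}c_{ij}^{2^k}(v_{k+i}w_{k+j}+v_{k+j}w_{k+i}).
\end{equation}
The map $\iota(x)=(x,x^2,\ldots,x^{2^{n-1}})$ embeds $(K,\ast)$ in $(V,\ast)$, and it takes an $\gf_2$-basis of $K$ to a basis of $V$.
Let $R_v$ be the matrix of $w\mapsto v\ast w$.

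\begin{Th}\label{th_main}
Let $X=(X_0,\ldots,X_{n-1})$ be a vector of indeterminates. A quadratic function $F$ is pseudo-planar over $\gf_{2^n}$ if and only if
\begin{equation}\label{eq_main}
\det(I+R_X)\equiv1+X_0X_1\cdots X_{n-1}\pmod{X_0^2,\ldots,X_{n-1}^2}.
\end{equation}
\end{Th}

The proof starts from the dual forms $b(x\ast y)$, as do \cite{Kantor} and \cite{Qu}. Its central step is a version of Jacobi's
change of variables formula for residues, which is familiar from the inversion formulas used in work on the Jacobian conjecture \cite{BCW}.

\begin{IEEEproof}
We compute in $Z=\Omega[X]/(X_0^2,\ldots,X_{n-1}^2)$. Choose an $\gf_2$-basis $\epsilon_1,\ldots,\epsilon_n$ of $K$ and write $X=\sum_iz_i\,\iota(\epsilon_i)$.
The determinant of this substitution is nonzero and equal to its square, so it is $1$. Hence $Z=\Omega[z]/(z_1^2,\ldots,z_n^2)$ and
$X_0\cdots X_{n-1}=z_1\cdots z_n$. Let $\int g$ be the coefficient of $z_1\cdots z_n$ in $g\in Z$. The pairing $(g,h)\mapsto\int gh$ is nondegenerate.

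Write $\epsilon_i\ast\epsilon_j=\sum_k\gamma_{ij}^k\epsilon_k$, so that $\gamma_{ii}^k=\delta_{ik}$. The left side of \eqref{eq_main} is
$$J=\det\Big(\delta_{ki}+\sum_j\gamma_{ij}^kz_j\Big)_{k,i}.$$
Regard $b\in\gf_2^n$ as a linear form on $K$, and let $M(b)=(\sum_kb_k\gamma_{ij}^k)_{i,j}$ be the Gram matrix of $b(x\ast y)$.
It is symmetric with diagonal $b$. Now $F$ is pseudo-planar if and only if $x\ast K=K$ for all $x\ne0$, that is,
if and only if $\det M(b)=1$ for all $b\ne0$. Put
$$E_b=\prod_i(1+b_iz_i)\prod_{i<j}\big(1+M(b)_{ij}z_iz_j\big).$$
In the expansion of $\det M(b)$, a permutation cancels against its inverse unless the two coincide. Therefore
\begin{equation}\label{eq_E1}
\textstyle\int E_b=\det M(b).
\end{equation}
Clearly $E_{b+b'}=E_bE_{b'}$. Hence $E_b=\prod_k(1+Y_k)^{b_k}$, where $1+Y_k$ is the value of $E_b$ at the $k$-th unit vector.
Since $Y_k$ is $z_k$ plus terms of higher degree, the products $Y_S=\prod_{k\in S}Y_k$ form a basis of $Z$. So do the $2^n$ elements $E_b$.

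The derivations $\partial_i=\partial/\partial z_i$ are well defined on $Z$. Taking the logarithmic derivative of each factor gives
$$\partial_iE_b=E_b\Big(b_i+\sum_jM(b)_{ij}z_j\Big),$$
where the term $j=i$ comes from $b_i/(1+b_iz_i)=b_i+b_iz_i$. Thus the Jacobian $D=\det(\partial_iY_k)$ equals $J\prod_k(1+Y_k)$.

If $S=\{1,\ldots,n\}$, then $\int Y_SD=1$. If some $k$ is not in $S$, then
$$Y_SD\,dz_1\wedge\cdots\wedge dz_n=Y_S\,dY_1\wedge\cdots\wedge dY_n=d\Big(Y_SY_k\bigwedge_{l\ne k}dY_l\Big).$$
In this case $Y_SD$ has the form $\sum_i\partial_ih_i$, and so $\int Y_SD=0$. As $(1+Y_k)^2=1$, we obtain
\begin{equation}\label{eq_E2}
{\textstyle\int}E_bJ={\textstyle\int}D\prod_{k:\,b_k=0}(1+Y_k)=\begin{cases}1,&b=0,\\0,&b\ne0.\end{cases}
\end{equation}
By \eqref{eq_E1} and \eqref{eq_E2}, the value of $\int E_b\,(J+1+z_1\cdots z_n)$ is $0$ for $b=0$, and it is $\det M(b)+1$ for $b\ne0$.
Since the $E_b$ form a basis, the theorem follows.
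\end{IEEEproof}

For $v_1,\ldots,v_k\in V$, put
$$\Sigma(v_1,\ldots,v_k)=\sum\tr(R_{w_k}\cdots R_{w_1}),$$
where $(w_1,\ldots,w_k)$ runs over the $(k-1)!$ cyclic orders of $v_1,\ldots,v_k$.

\begin{Cor}\label{cor_trace}
If $F$ is pseudo-planar, then $\Sigma(v_1,\ldots,v_k)=0$ for all $1\le k<n$ and all $v_i\in V$.
Conversely, if this holds whenever the $v_i$ are distinct unit vectors, then $F$ is pseudo-planar.
\end{Cor}
\begin{IEEEproof}
Substitute $X=\sum_i\varepsilon_iv_i$, where the $\varepsilon_i$ are commuting variables with $\varepsilon_i^2=0$.
By the standard expansion of a determinant in traces, the coefficient of $\varepsilon_1\cdots\varepsilon_k$ in $\det(I+\sum_i\varepsilon_iR_{v_i})$
is the sum, over all permutations of $\{1,\ldots,k\}$, of the product of the traces along their cycles.
Equivalently, it is the sum, over all set partitions, of the product of the values of $\Sigma$ on the blocks.
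By \eqref{eq_main} it vanishes for $k<n$, and the first claim follows by induction on $k$.
Conversely, the hypothesis shows in the same way that $J$ has no terms of degree $1,\ldots,n-1$, and $\int J=1$ always holds by \eqref{eq_E2}.
\end{IEEEproof}

\begin{example}
Let $n=3$ and $F=c_1x^3+c_2x^6+c_3x^5$, and let $e_0,e_1,e_2$ be the unit vectors. Then $\Sigma(e_0)=c_1+c_2^2$. When this is zero, $\Sigma(e_0,e_1)=c_3$.
The remaining equations are conjugates of these two. So $F$ is pseudo-planar if and only if $c_1=c_2^2$ and $c_3=0$.
\end{example}

\subsection{Discussing the Identity for $\Q(t,m)$}

Let $F\in\Q(t,m)$. For $l$ modulo $m$, let $V_l$ be spanned by the unit vectors with index congruent to $l$. We call this $t$-dimensional space
\emph{level $l$}. By \eqref{eq_prod}, vectors on different levels have product zero. For $v,w\in V_l$, let $\mu_r(v,w)$ be the component of $v\ast w$ in $V_{l+r}$, and put
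$$\rho(v)=\mu_1(v,\cdot):V_l\to V_{l+1}.$$
The map $\mu_1$ comes from $xy$ and $F_0$. For $0\le s\le m-2$, the map $\mu_{-s}$ comes from $F_{s+1}$ and is alternating.

Put $\Phi v=v\ast v$, so that $(\Phi v)_{k+1}=v_k^2$. Then $\Phi$ is a semilinear bijection from $V_l$ onto $V_{l+1}$, and
\begin{equation}\label{eq_Phi}
\rho(v)v=\Phi v,\qquad\Phi\mu_r(v,w)=\mu_r(\Phi v,\Phi w)\qquad(v,w\in V_l).
\end{equation}
In particular, $\mu_{-s}$ vanishes on any one level if and only if $F_{s+1}=0$.

We apply Corollary \ref{cor_trace} to vectors that each lie on one level, and we call them \emph{labels}. Levels are numbered $0,\ldots,m-1$.
Suppose that in a cyclic order the label $v\in V_l$ is followed by a label on level $l'$. Then $v$ makes the \emph{step} $\mu_{l'-l}(v,\cdot):V_l\to V_{l'}$.
The step is an \emph{ascent}, a \emph{loop} or a \emph{descent} according as $l'>l$, $l'=l$ or $l'<l$.
The cyclic order contributes the trace of the composite of its steps. Its descents cut it into \emph{runs}, along which the level does not decrease.
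We will choose the labels so that very few cyclic orders contribute.

\begin{Lemma}\label{le_first}
Let $F\in\Q(t,m)$ be pseudo-planar, let $0\le s\le m-2$, and assume $\mu_{-j}=0$ for $0<j<s$. Then
$$\tr\big(\mu_{-s}(v_s,\cdot)\,\rho(v_{s-1})\cdots\rho(v_0)\big)=0\qquad\text{for all }v_l\in V_l.$$
\end{Lemma}
\begin{IEEEproof}
Take the labels $v_0,\ldots,v_s$. A nonzero descent can only go from level $s$ to level $0$, so only the increasing order contributes.
\end{IEEEproof}

The next lemma describes the operation underlying the constructions of Knuth \cite{Knuth} and Kantor \cite{Kantor}. We include a proof from Theorem \ref{th_main}.

\begin{Lemma}\label{le_twist}
Let $t$ be odd. If $F\in\Q(t,m)$ is pseudo-planar, then so is $F+G_\zeta$ for every $\zeta\in K$.
\end{Lemma}
\begin{IEEEproof}
Adding $G_\zeta$ adds $\ell(x)y+\ell(y)x$ to the product, where $\ell(x)=\Tr_{n/m}(\zeta x)$.
On $V_l$ it adds $\ell_l(v)w+\ell_l(w)v$ for a linear form $\ell_l$. Work over $Z$, let $X^{(l)}$ be the component of $X$ on level $l$, and put $\theta_l=\ell_l(X^{(l)})$.
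Define $T$ and $\Lambda$ on level $l$ by
$$Tw=\theta_lw+\ell_l(w)X^{(l)},\qquad\Lambda w=(1+\theta_l)w.$$
The new multiplication matrix is $R_X+T$. We have $\Lambda^2=I$, $\Lambda T=T\Lambda$ and $R_X\Lambda=R_{\Lambda X}$.
Also $R_X(I+T)=R_X\Lambda$, because $X\ast X^{(l)}=0$ over $Z$. Hence
$$I+R_X+T=(I+R_{\Lambda X})(I+T).$$
The substitution $X\mapsto\Lambda X$ is an endomorphism of $Z$ fixing $X_0\cdots X_{n-1}$, so the first factor has determinant $1+X_0\cdots X_{n-1}$.
On level $l$, the second factor has determinant $(1+\theta_l)^t+(1+\theta_l)^{t-1}\theta_l=(1+\theta_l)^{t-1}=1$.
\end{IEEEproof}

\section{Classification of Quadratic Pseudo-Planar Functions}

\subsection{Case 1: Extension Degree $t=3$}

\begin{Th}\label{th_3}
Set $n=3m$ and $q=2^m$, with $m\ge1$ arbitrary. A function $F\in\Q(3,m)$ is pseudo-planar over $\gf_{2^n}$ if and only if
$$F(x)=F_A(x)+\zeta^{2q}x^{2(q+1)}+\zeta^{2q^2}x^{2(q^2+1)}$$
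for some $\gf_q$-linear permutation $A$ of $\gf_{2^n}$ and some $\zeta\in\gf_{2^n}$.
\end{Th}

Sufficiency follows from Lemmas \ref{le_FA} and \ref{le_twist}. For the rest of this subsection, $F\in\Q(3,m)$ is pseudo-planar.

We first set up some notation. Let $[\cdot,\cdot,\cdot]$ be the determinant on each $V_l$ in the standard coordinates.
We identify a tensor $\sum_ik_i\otimes u_i\in V_l\otimes V_{l'}$ with the alternating map $\mu(v,w)=\sum_i[v,w,k_i]u_i$.
Every alternating map $V_l\times V_l\to V_{l'}$ arises in this way. If $\omega:V_{l'}\to V_l$ is linear, then $\tr(\mu(v,\cdot)\,\omega)=\sum_i[v,\omega u_i,k_i]$. Hence
\begin{equation}\label{eq_sym}
\tr(\mu(v,\cdot)\,\omega)=0\text{ for all }v\in V_l\quad\Longleftrightarrow\quad(1\otimes\omega)\mu\text{ is a symmetric tensor.}
\end{equation}
We also regard $K$ as an $\gf_q$-subspace of $V_0$ through $x\mapsto(x,x^q,x^{q^2})$. On $K$ the determinant takes values in $\gf_q$, and for $m\ge2$ the map $\mu_0$ restricts to $B_{F_1}$.

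\begin{Lemma}\label{le_u}
Let $m\ge2$. After a suitable $G_\zeta$ is added to $F$, there is $u\in K$ with $\mu_0(v,w)=[v,w,u]u$ on $V_0$.
\end{Lemma}
\begin{IEEEproof}
By Lemma \ref{le_first} with $s=0$ and by \eqref{eq_sym}, the tensor $\mu_0\in K\otimes_{\gf_q}K$ is symmetric.
So it is $u\otimes u$ plus a sum of tensors $k\otimes k'+k'\otimes k$. By Cramer's rule, such a tensor is the map
$[v,k,k']w+[w,k,k']v$. Their sum is therefore $\ell(v)w+\ell(w)v$ for an $\gf_q$-linear form $\ell$ on $K$, and some $G_\zeta$ removes it.
\end{IEEEproof}

By Lemma \ref{le_twist} we may assume that $\mu_0$ has this form. The main task is to show that $F_2=\cdots=F_{m-1}=0$.
In the next four lemmas we suppose the contrary:
\begin{quote}
(H)\quad there is $s$ with $1\le s\le m-2$ and $\mu_{-s}\ne0$.
\end{quote}
Take $s$ minimal, and write $\beta$ for $\mu_{-s}:V_s\times V_s\to V_0$. Every nonzero descent drops by at least $s$ levels.
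Each set of labels below has at most $2m-2<n$ elements, so Corollary \ref{cor_trace} applies to it.

For a basis $x_0,y_0,z_0$ of $V_0$, put $x_l=\Phi^lx_0$, $y_l=\Phi^ly_0$ and $z_l=\Phi^lz_0$.
The Gram determinant of $\mu_1$ on $V_0$, computed in the symmetric algebra of $V_1$, is
$$x_1y_1z_1+x_1\,\mu_1(y_0,z_0)^2+y_1\,\mu_1(z_0,x_0)^2+z_1\,\mu_1(x_0,y_0)^2.$$
Up to a scalar, this cubic form is independent of the basis. By Lemma \ref{le_cubic} we can choose the basis so that only
$x_1y_1z_1$ and cubes occur in it. After scaling, $[x_l,y_l,z_l]=1$ and
\begin{equation}\label{eq_table}
\mu_1(y_l,z_l)=a_lx_{l+1},\qquad\mu_1(z_l,x_l)=b_ly_{l+1},\qquad\mu_1(x_l,y_l)=c_lz_{l+1},
\end{equation}
where $a_l=a^{2^l}$, $b_l=b^{2^l}$, $c_l=c^{2^l}$ and $abc\ne1$. This setting is invariant under permuting the letters $x,y,z$ together with $a,b,c$.

\begin{Lemma}\label{le_diag}
Under (H), we have $\beta=\beta_x\,x_s\otimes x_0+\beta_y\,y_s\otimes y_0+\beta_z\,z_s\otimes z_0$, where
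\begin{equation}\label{eq_rel}
b\beta_z=c\beta_y,\qquad c\beta_x=a\beta_z,\qquad a\beta_y=b\beta_x.
\end{equation}
If $s\ge2$, all six products in \eqref{eq_rel} are zero.
\end{Lemma}
\begin{IEEEproof}
Write $\gamma\in V_s\otimes V_l$ as $\sum\gamma_{pp'}\,p_s\otimes p'_l$ with $p,p'\in\{x,y,z\}$. Call it diagonal if $\gamma_{pp'}=0$ for $p\ne p'$. By \eqref{eq_table},
$$(1\otimes\rho(x_l))\gamma=\sum_pp_s\otimes(\gamma_{px}x_{l+1}+b_l\gamma_{pz}y_{l+1}+c_l\gamma_{py}z_{l+1}).$$
This formula and its cyclic shifts have two consequences.

(i) Let $l=s-1$, and let $(1\otimes\rho(v))\gamma$ be symmetric for all $v$. Then $\gamma_{yx}=b_l\gamma_{xz}$, $\gamma_{zx}=c_l\gamma_{xy}$ and
$b_l\gamma_{zz}=c_l\gamma_{yy}$, and cyclically. Each off-diagonal entry thus equals $a_lb_lc_l$ times itself, so $\gamma$ is diagonal.

(ii) Let $(1\otimes\rho(v))\gamma$ be diagonal for all $v$. Then $\gamma_{yx}=\gamma_{zx}=0$ and $b_l\gamma_{zz}=c_l\gamma_{yy}=0$, and cyclically.

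By Lemma \ref{le_first} and \eqref{eq_sym}, all tensors $(1\otimes\rho(v_{s-1})\cdots\rho(v_0))\beta$ are symmetric.
Apply (i) once, and then apply (ii) $s-1$ times.
\end{IEEEproof}

As a map, $\beta$ is therefore given by $\beta(y_s,z_s)=\beta_xx_0$, $\beta(z_s,x_s)=\beta_yy_0$ and $\beta(x_s,y_s)=\beta_zz_0$.

\begin{Lemma}\label{le_loop}
Under (H), if $\beta_z\ne0$ then $u\in\langle z_0\rangle$. The same holds for the other two letters.
\end{Lemma}
\begin{IEEEproof}
Take the labels $x_0,y_0,y_1,\ldots,y_{s-1},x_s$. Only $x_s$ can descend, so there is a single run. It starts with $x_0,y_0$ or with $y_0,x_0$.
Putting $\omega=\rho(y_{s-1})\cdots\rho(y_1)$, we get
\begin{equation}\label{eq_loop}
[x_0,\beta(x_s,\omega\rho(y_0)u),u]+[y_0,\beta(x_s,\omega\rho(x_0)u),u]=0.
\end{equation}
Write $u=u_xx_0+u_yy_0+u_zz_0$. Then
$$\rho(y_0)u=au_zx_1+u_yy_1+cu_xz_1,\qquad\rho(x_0)u=u_xx_1+bu_zy_1+cu_yz_1.$$
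If $s=1$, the two terms of \eqref{eq_loop} are $\beta_zu_y^2+c\beta_yu_xu_z$ and $b\beta_zu_xu_z$. Their sum is $\beta_zu_y^2$ by \eqref{eq_rel}.
If $s\ge2$, then $a=b=0$ by Lemma \ref{le_diag}. Hence $\omega\rho(y_0)u=u_yy_s$ and $\omega\rho(x_0)u\in\langle z_s\rangle$, and the two terms are $\beta_zu_y^2$ and $0$.
In both cases $u_y=0$. Exchanging $x$ and $y$ gives $u_x=0$.
\end{IEEEproof}

\begin{Lemma}\label{le_rank}
Under (H), exactly one of $\beta_x,\beta_y,\beta_z$ is nonzero.
\end{Lemma}
\begin{IEEEproof}
Suppose that $\beta_y\beta_z\ne0$. Then $u=0$ by Lemma \ref{le_loop}, so all loops are zero. Take the labels
$$y_0,\ldots,y_s,\qquad z_1,\ldots,z_{s-1},\qquad x_s,\ x_{s+1}.$$
Levels $0$ and $s+1$ carry one label each, and levels $1,\ldots,s$ carry two each.
The possible descents are $s\to0$, $s+1\to1$ and $s+1\to0$. Without loops, the two labels on level $1$ lie in different runs, so there are at least two descents.
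Level $0$ is entered once and level $s+1$ is left once. Hence the descents are exactly $s\to0$ and $s+1\to1$, and the sequence of levels is
$$0,1,\ldots,s,s+1,1,\ldots,s.$$
By \eqref{eq_Phi}, the descent $s+1\to1$ has the coefficients $\beta_x^2,\beta_y^2,\beta_z^2$.

{\bf Case 1: $s\ge2$.} Here $a=b=c=0$, so two consecutive ascents with different letters have composite zero.
The first run is therefore $y_0,\ldots,y_s,x_{s+1}$, and the second is $z_1,\ldots,z_{s-1},x_s$. The composite kills $x_0$ and $z_0$, and it acts on $y_0$ by
$$y_0\mapsto y_{s+1}\mapsto\beta_z^2z_1\mapsto\beta_z^2z_s\mapsto\beta_y\beta_z^2y_0.$$
So $\Sigma=\beta_y\beta_z^2$.

{\bf Case 2: $s=1$.} Two orders remain. For $(y_0,y_1,x_2,x_1)$ the four steps are
\begin{align*}
x_0&\mapsto cz_1\mapsto ca^2x_2\mapsto0,\\
y_0&\mapsto y_1\mapsto y_2\mapsto\beta_z^2z_1\mapsto\beta_y\beta_z^2y_0,\\
z_0&\mapsto ax_1\mapsto ac^2z_2\mapsto ac^2\beta_y^2y_1\mapsto ac^2\beta_y^2\beta_zz_0.
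\end{align*}
For $(y_0,x_1,x_2,y_1)$ they are
\begin{align*}
x_0&\mapsto cz_1\mapsto cb^2y_2\mapsto cb^2\beta_z^2z_1\mapsto cb^2\beta_z^2\beta_xx_0,\\
y_0&\mapsto y_1\mapsto c^2z_2\mapsto c^2\beta_y^2y_1\mapsto0,\\
z_0&\mapsto ax_1\mapsto ax_2\mapsto0.
\end{align*}
Hence $\Sigma=\beta_y\beta_z^2+(a\beta_z)(c\beta_y)^2+(c\beta_x)(b\beta_z)^2$, which equals $\beta_y\beta_z^2$ by \eqref{eq_rel}.

In both cases $\Sigma\ne0$, contrary to Corollary \ref{cor_trace}.
\end{IEEEproof}

\begin{Lemma}\label{le_noH}
Hypothesis (H) is impossible.
\end{Lemma}
\begin{IEEEproof}
By Lemma \ref{le_rank} we may assume $\beta=\beta_x\,x_s\otimes x_0$ with $\beta_x\ne0$. Then $b=c=0$ by \eqref{eq_rel}, and $u\in\langle x_0\rangle$ by Lemma \ref{le_loop}.
Let $U=\langle x_0,\ldots,x_{m-1}\rangle$. The line $\langle x_0\rangle$ is the image of $\beta$, so it is stable under $\Phi^m$. Thus $\Phi U=U$.
We will show that $U\ast V\subseteq U$.

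{\bf Step 1: every ascent within the levels $0,\ldots,s$ maps $U$ into $U$.}
For $\mu_1$ this follows from $b=c=0$. Let $2\le r\le s$ and $p=s-r$. Take the labels $x_0,\ldots,x_{p-1}$, $v\in V_p$ and $v'\in V_s$.
Only the increasing order contributes, and it gives $\beta_x[v',\mu_r(v,x_p),x_s]=0$.
As $v'$ is arbitrary, $\mu_r(v,x_p)\in\langle x_s\rangle$. Applying powers of $\Phi$ gives the same on every level.

Call the loops and the descent $s\to0$ \emph{special}. A special step kills $U$ and has its image in $U$.
So a cyclic order contributes nothing if two of its special steps are separated only by ascents within the levels $0,\ldots,s$.

Now suppose that $\mu_{-L}(x_L,\cdot)\ne0$ for some $1\le L\le m-2$, and take $L$ minimal. Then $L>s$, and none of the labels $x_0,\ldots,x_{L-1}$ makes a nonzero descent.
Fix $v\in V_L$ and write
$$\mu_{-L}(v,x_L)=\delta_xx_0+\delta_yy_0+\delta_zz_0.$$

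{\bf Step 2: $\delta_x=0$.}
Take the labels $x_0,\ldots,x_{L-1},v$. Only $v$ descends, so only the increasing order contributes.
Since $\rho(x_l)$ sends $x_l$ to $x_{l+1}$ and kills $y_l$ and $z_l$, its trace is $\delta_x$.

{\bf Step 3: $\delta_y=\delta_z=0$.}
Take the labels $x_0,\ldots,x_{L-1},v$ together with $y_0,\ldots,y_{s-1},z_s$, and consider a cyclic order with nonzero contribution.
The label $v$ descends. The only other label that can descend is $z_s$, and it can only go to level $0$.
If it did not descend, there would be a single run with loops on levels $0$ and $1$, which Step 1 excludes.
So there are two runs: the first goes from level $0$ to the label $v$, and the second ends with $z_s$.

A loop can occur only on the levels $0,\ldots,s$. In the first run it would follow the special step made by $z_s$, and in the second run it would precede that step.
By Step 1 there are no loops. Hence each run visits each of the levels $0,\ldots,s$ exactly once.

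The first run receives a multiple of $x_0$, and $\rho(y_l)x_l=0$. So this run is $x_0,\ldots,x_{L-1},v$, and the second run is $y_0,\ldots,y_{s-1},z_s$.
The first run sends $x_0$ to $\mu_{-L}(v,x_L)$. The ascents of the second run send this vector into $\delta_yy_s+\langle x_s\rangle$, and the last step gives $\beta_x\delta_yx_0$.
Thus $\Sigma=\beta_x\delta_y$, and $\delta_y=0$. By symmetry $\delta_z=0$.

Steps 2 and 3 hold for every $v$, which contradicts the choice of $L$. So $\mu_{-L}(U,V)=0$ for all $1\le L\le m-2$.
As $\mu_0$ and $\mu_1$ preserve $U$, we have $U\ast V\subseteq U$.

Finally, $U$ contains all values of $\mu_{-s}$, and hence all vectors $\iota\big(B_{F_{s+1}}(g,h)^{2^s}\big)$ with $g,h\in K$. One of these is nonzero.
Multiplication by it is invertible on $V$, because $F$ is pseudo-planar. But its image lies in $U\ne V$, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th_3}]
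By Lemmas \ref{le_u} and \ref{le_noH}, after some $G_\zeta$ is added the product is
$$x\ast y=x\circ y+[x,y,u]u,$$
where $\circ$ is the product of $F_0$. For $m=1$ this holds trivially with $u=0$. We must show that $u=0$ and $F_0=F_A$.

For an $\gf_q$-linear form $d$ on $K$, the expression
$$H_d(x,y)=d(x\circ y)^2+d(u)[x,y,u]$$
is a symmetric $\gf_q$-bilinear form, and it has the same absolute trace as $d(x\ast y)$. So $H_d$ is nondegenerate for $d\ne0$.
Take an $\gf_q$-basis of $K$ with $[\epsilon_1,\epsilon_2,\epsilon_3]=1$, and put $d_i=d(\epsilon_i)$. Then $\det H_d=(P(d)+d(u)^2)^2$, where
\begin{equation}\label{eq_P}
P(d)=d_1d_2d_3+d_1\,d(\epsilon_2\circ\epsilon_3)^2+d_2\,d(\epsilon_3\circ\epsilon_1)^2+d_3\,d(\epsilon_1\circ\epsilon_2)^2.
\end{equation}

Suppose $u\ne0$, so that $q\ge4$. On the affine plane $d(u)=1$, the form $P$ is a nonzero polynomial of degree less than $q$.
Choose $d$ in this plane with $P(d)\ne0$, and put $\lambda=1/P(d)$. Then $P(\lambda d)+(\lambda d(u))^2=\lambda^2+\lambda^2=0$, a contradiction.

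Hence $u=0$, and $P$ has no nontrivial zero. Formula \eqref{eq_P} makes sense in any basis. Its square is a Gram determinant, so a change of basis
alters the cubic form $P$ only by a scalar. All of this also applies to the product $\sqrt{xy}$, which gives a form $P'$ in some basis $\epsilon'_1,\epsilon'_2,\epsilon'_3$.
By Lemma \ref{le_cubic} we can choose the $\epsilon_i$ so that $P$ and $P'$ are proportional polynomials in $d_1,d_2,d_3$.
Both have coefficient $1$ at $d_1d_2d_3$, so they are equal.

The other nine coefficients in \eqref{eq_P} are the squares of the coordinates of the three products $\epsilon_j\circ\epsilon_k$.
So the two multiplication tables agree, and the $\gf_q$-linear map $A:\epsilon_i\mapsto\epsilon'_i$ is an isomorphism from $\circ$ to $\sqrt{xy}$.
By Lemma \ref{le_FA}, $F_0=F_A$.
\end{IEEEproof}

\subsection{Case 2: Arbitrary Extension Degree}

\begin{Th}\label{th_t}
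Set $n=tm$ and $q=2^m$, where $m\ge2t-1$. A $q$-quadratic function $F$ is pseudo-planar over $\gf_{2^n}$ if and only if $F=F_A$
for some $\gf_q$-linear permutation $A$ of $\gf_{2^n}$.
\end{Th}
\begin{IEEEproof}
Sufficiency is Lemma \ref{le_FA}. For necessity we use induction on $t$. If $t=1$ then $F=0$, so let $t\ge2$.
Write $L_x$ for the map $y\mapsto x\ast y$ on $K$. By Lemma \ref{le_dict}, $L_{\lambda x}=L_x\lambda=\sqrt\lambda\,L_x$ for $\lambda\in\gf_q$.

Let $\mathcal B$ be the ring generated by the maps $L_y^{-1}L_x$ with $y\ne0$. It consists of $\gf_q$-linear maps, and $\mathcal Bv=K$ for every $v\ne0$.
By Schur's lemma and Wedderburn's theorems, the centralizer of $\mathcal B$ among the additive maps of $K$ is a finite field $E\supseteq\gf_q$, and $\mathcal B={\rm End}_E(K)$.

{\bf Case 1: $E\ne\gf_q$.}
For $\lambda\in E$, the map $\lambda'=L_x\lambda L_x^{-1}$ does not depend on $x\ne0$. Thus $x\ast(\lambda y)=\lambda'(x\ast y)$, and
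$$\lambda x=(\lambda x)\ast(\lambda x)=(\lambda^2)'x.$$
So $\lambda'=\sqrt\lambda$ for all $\lambda\in E$. Let $|E|=q^e$. Some $\gf_q$-linear permutation of $K$ carries $E$ to the multiplications by $\gf_{q^e}$.
By Lemma \ref{le_dict}, it carries $\ast$ to the product of a $q^e$-quadratic function.
The induction hypothesis applies to $(t/e,em)$, and Lemma \ref{le_FA} gives $F=F_A$.

{\bf Case 2: $E=\gf_q$.}
We derive a contradiction. Only $\mu_1$ is nonzero, and $m<n$. So Corollary \ref{cor_trace}, with one label on each level, gives $\tr(\rho(v_{m-1})\cdots\rho(v_0))=0$.
Take for $v_l$ the component of $\iota(g_l)$ on level $l$. The composite is then the scalar extension of the $\gf_q$-linear map $L_{g_{m-1}}\cdots L_{g_0}$. Hence
\begin{equation}\label{eq_word}
\tr_{\gf_q}(L_{g_{m-1}}\cdots L_{g_0})=0\qquad\text{for all }g_0,\ldots,g_{m-1}\in K.
\end{equation}

Let $W_j$ be the additive span of the products of $j$ maps $L_x$. Its elements are $\gf_q$-semilinear, so each has a rank over $\gf_q$.
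We claim that if $\gamma\in W_j$ has rank $r\ge2$, then $W_{j+2}$ contains a nonzero element of smaller rank.

The group $\mathcal X=\{L_x\gamma:x\in K\}$ has order $q^t$. Let $\mathcal Y=\sum_yL_y\mathcal X\subseteq W_{j+2}$.
If $|\mathcal Y|=q^t$, then $L_y\mathcal X=\mathcal Y$ for all $y\ne0$, and hence $\mathcal B\mathcal X\subseteq\mathcal X$.
This is impossible, since $\mathcal BL_1\gamma$ has $q^{tr}$ elements. So $|\mathcal Y|>q^t$.
Choose $v\notin\ker\gamma$. Evaluation at $v$ is not injective on $\mathcal Y$, so some nonzero element of $\mathcal Y$ kills $v$. It also kills $\ker\gamma$, which proves the claim.

Starting from the identity in $W_0$, we reach an element of rank one in some $W_j$ with $j\le2t-2\le m-1$.
Multiplying by a power of $L_1$, we obtain $\gamma\in W_{m-1}$ of rank one. Write $\gamma(v)=\phi(v)w$ with $w\ne0$ and $\phi(v)\in\gf_q$.
Then $L_x\gamma(v)=\sqrt{\phi(v)}\,(x\ast w)$, and this $\gf_q$-linear map has trace $\sqrt{\phi(x\ast w)}$.
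Since $K\ast w=K$, the trace is nonzero for some $x$. This contradicts \eqref{eq_word}.
\end{IEEEproof}

\subsection{Case 3: Extension Degree $t=2$}

\begin{Th}\label{th_2}
Set $n=2m$ and $q=2^m$. The function $F(x)=\sum_{i=0}^{m-1}c_ix^{2^i(q+1)}$ is pseudo-planar over $\gf_{2^n}$ if and only if
$c_1=\cdots=c_{m-1}=0$ and $\Tr_{m/1}(c_0^{q+1})=0$.
\end{Th}
\begin{IEEEproof}
By \cite[Theorem 26]{Qu}, the monomial $c_0x^{q+1}$ is pseudo-planar exactly when $\Tr_{m/1}(c_0^{q+1})=0$.
So it suffices to show that a pseudo-planar $F$ has $\mu_{-s}=0$ for $0\le s\le m-2$. Otherwise, take $s$ minimal with $\mu_{-s}\ne0$.
As $\dim V_s=2$, we have $\mu_{-s}(v,w)=\det(v,w)\,u$ on $V_s$, with $0\ne u\in V_0$.
Apply Lemma \ref{le_first} with $v_l=\Phi^lu$ for $l<s$. By \eqref{eq_Phi} it gives $\det(v_s,\Phi^su)=0$ for all $v_s\in V_s$, which is absurd.
\end{IEEEproof}

\section{Equivalence Problem and Commutative Semifields}

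\begin{Prop}\label{prop_equiv}
A pseudo-planar function in $\Q(t,m)$ which is equivalent to $0$ is $q$-quadratic.
For $m\ge2$, the pseudo-planar functions in $\Q(3,m)$ form exactly two equivalence classes, represented by $0$ and $G_1$.
\end{Prop}
\begin{IEEEproof}
Let $C(x\ast y)=M(x)N(y)$. By commutativity $N$ is a multiple of $M$, so we may take $N=M$. Putting $x=y$ then gives $M(x\ast y)^2=M(x)M(y)$.
For $\lambda\in\gf_q$, Lemma \ref{le_dict} shows that $M(\lambda x)M(y)=M(x)M(\lambda y)$. Hence $M(\lambda x)=\lambda'M(x)$ for a constant $\lambda'\in K$, and
$$M\big((\lambda^2x)\ast y\big)=\lambda'M(x\ast y)=M\big(\lambda(x\ast y)\big).$$
So $F$ is $q$-quadratic. In particular, $G_1$ is not equivalent to $0$ when $t=3$ and $m\ge2$.

The map $A$ carries the product of $F_A+G_\zeta$ to that of some $G_{\zeta'}$.
If $\zeta'\ne0$, the map $x\mapsto\zeta'x$ carries the latter to the product of $G_1$. Now apply Theorem \ref{th_3}.
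\end{IEEEproof}

The binomials $cx^{2(q+1)}+c^qx^{2(q^2+1)}$ of \cite{Qu} are the functions $G_\zeta$ with $c=\zeta^{2q}$.
For $c\ne0$ and $m\ge2$ they are therefore not equivalent to $0$, contrary to a statement in Section V of the arXiv version of \cite{Qu}.
Menichetti's theorem does not apply to them, because $\gf_q$ lies in the middle nucleus but not in the center.

\begin{Cor}\label{cor_semi}
Let $\mathbb S$ be a commutative semifield of even order $q^t$.

1) Let $t=3$, and let the middle nucleus contain $\gf_q$. Then $\mathbb S$ is a field, or it is isotopic to Knuth's presemifield
$xy+(x\Tr_{n/m}(y)+y\Tr_{n/m}(x))^2$ on $\gf_{q^3}$. If the center contains a subfield of $\gf_q$ other than $\gf_2$, then $\mathbb S$ is a field.

2) If the center contains $\gf_q$ and $q\ge2^{2t-1}$, then $\mathbb S$ is a field.
\end{Cor}
\begin{IEEEproof}
Identify $(\mathbb S,\circ)$ with $K$ as a vector space over $\gf_q$. The map $\sigma(x)=x\circ x$ is an additive bijection.
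So $x\ast y=\sigma^{-1}(x\circ y)$ is an isotopic commutative product with $x\ast x=x$.
By Lemma \ref{le_dict}, it is the product of a pseudo-planar function $F\in\Q(t,m)$.
If a subfield $\gf_{q_0}$ of $\gf_q$ is central, then $\sigma(\lambda x)=\lambda^2\sigma(x)$ for $\lambda\in\gf_{q_0}$, and the same lemma shows that $F$ is $q_0$-quadratic.
For $q_0>2$ this forces $F_1=0$ in \eqref{eq_family}. The claims now follow from Theorems \ref{th_3} and \ref{th_t} and Proposition \ref{prop_equiv}.
\end{IEEEproof}

In particular, the condition $q_0>2\cdot3^{4h}$ in Result \ref{res_semi} can be replaced by $q_0>2$. Knuth's semifields show that this is best possible.

\section{Applications}

The classification gives exact counts. Over $\gf_{q^3}$ there are
$$N_3(q)=\tfrac13\,q^3(q-1)(q^2-1)$$
pseudo-planar functions $c_1x^{q+1}+c_2x^{q^2+q}+c_3x^{q^2+1}$. For $q=2,4,8$ this number is $8$, $960$ and $75264$, in agreement with the exhaustive search in \cite{Qu}.
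For $m\ge2$, the whole family $\Q(3,m)$ contains exactly $q^3N_3(q)$ pseudo-planar functions.

It also determines the spread sets of the symplectic semifield spreads of ${\rm PG}(5,q)$, $q$ even, which were studied in \cite{CapparelliPepe,Pepe}.
The passage between the two languages is due to Kantor \cite{Kantor}.

\begin{Cor}
Let $n=3m$, and let $\mathcal C$ be an additive group of $q^3$ symmetric $\gf_q$-bilinear forms on $\gf_{q^3}$ whose nonzero members are nondegenerate.
After an $\gf_q$-linear change of variables, $\mathcal C$ consists of the forms
$$\Tr_{n/m}(b^2xy)+\zeta\big(\Tr_{n/m}(bx)\Tr_{n/m}(y)+\Tr_{n/m}(by)\Tr_{n/m}(x)\big),\qquad b\in\gf_{q^3},$$
where $\zeta\in\{0,1\}$ is fixed.
\end{Cor}
\begin{IEEEproof}
Alternating forms in dimension three are degenerate. So for each $\gf_q$-linear form $d$ there is exactly one $H_d\in\mathcal C$ with $H_d(x,x)=d(x)^2$, and $d\mapsto H_d$ is additive.
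Define $x\ast y$ by requiring $\Tr_{m/1}d(x\ast y)=\Tr_{m/1}H_d(x,y)$ for all $d$.
By Lemma \ref{le_dict}, this is the product of a pseudo-planar function in $\Q(3,m)$.
By Theorem \ref{th_3} and the proof of Proposition \ref{prop_equiv}, it is $\gf_q$-linearly isomorphic to the product of $G_0$ or $G_1$.
An $\gf_q$-bilinear form is determined by its absolute trace, so the formula follows on taking $d(x)=\Tr_{n/m}(bx)$.
\end{IEEEproof}

\section{Conclusion}

We have shown that pseudo-planarity of a quadratic function is equivalent to one determinant identity in its coefficients.
The identity settles Qu's general family for extension degrees two and three. It also settles the $q$-quadratic functions in every extension degree $t$ once $q\ge2^{2t-1}$.
No new semifield occurs in these ranges.

Two questions remain. For $t=4$, Corollary \ref{cor_semi} and \cite{LavrauwSheekey} leave only the centers of order $16$, $32$ and $64$ undecided, and we do not expect our bound on $q$ to be sharp.

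\begin{Prob}
Is every commutative semifield of even order whose center is larger than $\gf_2$ a field?
\end{Prob}

For $t\ge4$ we have not classified the whole family. Corollary \ref{cor_trace} still applies there, but our use of plane cubics does not.

\begin{Prob}
Is every pseudo-planar function in $\Q(4,m)$ of the form $F_A$?
\end{Prob}

\begin{thebibliography}{99}

\bibitem{Abdukhalikov}
K. Abdukhalikov, ``Symplectic spreads, planar functions and mutually unbiased bases,'' J. Algebraic Combin., vol. 41, pp. 1055--1077, 2015.

\bibitem{BartoliTimpanella}
D. Bartoli and M. Timpanella, ``A family of planar binomials in characteristic 2,'' Finite Fields Appl., vol. 63, 2020.

\bibitem{BCW}
H. Bass, E. H. Connell, and D. Wright, ``The Jacobian conjecture: reduction of degree and formal expansion of the inverse,'' Bull. Amer. Math. Soc., vol. 7, pp. 287--330, 1982.

\bibitem{CapparelliPepe}
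S. Capparelli and V. Pepe, ``On symplectic semifield spreads of ${\rm PG}(5,q^2)$, $q$ even,'' J. Algebraic Combin., 2017, doi:10.1007/s10801-017-0742-x.

\bibitem{CohenGanley}
S. D. Cohen and M. J. Ganley, ``Commutative semifields, two dimensional over their middle nuclei,'' J. Algebra, vol. 75, pp. 373--385, 1982.

\bibitem{HuLiZhang}
S. Hu, S. Li, T. Zhang, T. Feng, and G. Ge, ``New pseudo-planar binomials in characteristic two and related schemes,'' Des. Codes Cryptogr., vol. 76, pp. 345--360, 2015.

\bibitem{Kantor}
W. M. Kantor, ``Commutative semifields and symplectic spreads,'' J. Algebra, vol. 270, pp. 96--114, 2003.

\bibitem{Knuth}
D. E. Knuth, ``A class of projective planes,'' Trans. Amer. Math. Soc., vol. 115, pp. 541--549, 1965.

\bibitem{LavrauwSheekey}
M. Lavrauw and J. Sheekey, ``Symplectic 4-dimensional semifields of order $8^4$ and $9^4$,'' arXiv:2205.08995, 2022.

\bibitem{LiLiQuLi}
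Y. Li, K. Li, L. Qu, and C. Li, ``Further study of planar functions in characteristic two,'' arXiv:2002.08149, 2020.

\bibitem{Menichetti77}
G. Menichetti, ``On a Kaplansky conjecture concerning three-dimensional division algebras over a finite field,'' J. Algebra, vol. 47, pp. 400--410, 1977.

\bibitem{Menichetti96}
G. Menichetti, ``$n$-dimensional algebras over a field with a cyclic extension of degree $n$,'' Geom. Dedicata, vol. 63, pp. 69--94, 1996.

\bibitem{NagyZhou}
G. P. Nagy and Y. Zhou, ``Semifields in prime dimensions and counterexamples to Kaplansky's conjecture,'' arXiv:2609.32651, 2026.

\bibitem{Pepe}
V. Pepe, ``Symplectic semifield spreads of ${\rm PG}(5,q^t)$, $q$ even,'' Ars Math. Contemp., vol. 17, no. 2, pp. 515--524, 2019.

\bibitem{Qu}
L. Qu, ``A new approach to constructing quadratic pseudo-planar functions over $\gf_{2^n}$,'' IEEE Trans. Inf. Theory, vol. 62, no. 11, pp. 6644--6658, 2016; arXiv:1609.01178.

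\bibitem{ScherrZieve}
Z. Scherr and M. E. Zieve, ``Some planar monomials in characteristic 2,'' Ann. Comb., vol. 18, pp. 723--729, 2014.

\bibitem{SchmidtZhou}
K.-U. Schmidt and Y. Zhou, ``Planar functions over fields of characteristic two,'' J. Algebraic Combin., vol. 40, pp. 503--526, 2014.

\bibitem{Zhou}
Y. Zhou, ``$(2^n,2^n,2^n,1)$-relative difference sets and their representations,'' J. Combin. Des., vol. 21, pp. 563--584, 2013.

\end{thebibliography}
\end{document}
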